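\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem*{convention}{Convention}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\bd}{\partial}
\newcommand{\Xb}{\overline{X}}
\newcommand{\Reg}{\mathcal{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sh}{\mathcal{O}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\CAT}{CAT}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}

\title[The error term for counting in a CAT(0) space]{The error term in Margulis's asymptotics for a compact rank one locally CAT(0) space}
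\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a compact locally CAT(0) space whose universal cover has a rank one axis and whose fundamental group is not free.
We prove that Margulis's formulas for the number of geodesic arcs, and of closed geodesics, of length at most $T$ hold with relative error $O(1/\log T)$.
We assume no smoothness, geodesic completeness, or Diophantine condition.
An example shows that in this generality the error really is logarithmic: it need not be $o((\log T)^{-22})$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\G$ act geometrically on a proper $\CAT(0)$ space $X$ with a rank one axis.
Write $\delta$ for the critical exponent and $(\mu_p)_{p\in X}$ for the Patterson--Sullivan density.
When the action is free and $X$ is geodesically complete, Ricks \cite{ricks-entropy}, following Knieper \cite{knieper}, showed that $\delta$ is the topological entropy of the geodesic flow and that the Bowen--Margulis measure is the only measure attaining it.
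Unless $X$ is a tree, this measure is mixing \cite{ricks-mixing}, and Margulis's asymptotics \cite{margulis} hold for orbit points \cite{link} and for closed geodesics \cite{ricks-counting}.
These results rest on Babillot's proof of mixing \cite{babillot}, which gives no rate.
In this paper we find an error term valid for the whole class, and we show that it is optimal up to an exponent.

\begin{maintheorem}\label{main orbit}
Let $\G$ act geometrically on a proper $\CAT(0)$ space $X$ with a rank one axis.
Assume $\G$ is not virtually free.
There is $c>0$ such that for all $p,q\in X$,
\[\#\{\g\in\G : d(p,\g q)\le T\}=\frac{c}{\delta}\,\norm{\mu_p}\,\norm{\mu_q}\,e^{\delta T}\Big(1+O\Big(\frac1{\log T}\Big)\Big).\]
\end{maintheorem}

\begin{maintheorem}\label{main closed}
Assume in addition that $\G$ acts freely.
The number $P_T$ of free homotopy classes of oriented closed geodesics of length at most $T$ in $\G\backslash X$ satisfies
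\[P_T=\frac{e^{\delta T}}{\delta T}\Big(1+O\Big(\frac1{\log T}\Big)\Big).\]
\end{maintheorem}

\begin{maintheorem}\label{main example}
There is a free geometric action of $\Z^2*\Z$ on a proper $\CAT(0)$ space with a rank one axis, and a point $p=q$, for which neither of these relative errors is $o((\log T)^{-22})$.
\end{maintheorem}

The hypothesis on $\G$ cannot be dropped: a virtually free group acts geometrically on a simplicial tree, and there no such asymptotic formula holds.
For geodesically complete $X$, the rank one hypothesis excludes only products and higher rank symmetric spaces and buildings, according to the recent preprint \cite{rank-rigidity}; we do not use that result.

In strictly negative curvature, Dolgopyat's methods \cite{dolgopyat,dolgopyat-rapid} give much smaller errors; see \cite{ps98,ps01}, and \cite{wu} for smooth contact Anosov flows.
Those methods need exponential contraction and a H\"older coding, neither of which is given to us here.
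We know of no earlier error term valid for all rank one $\CAT(0)$ spaces.
Without geodesic completeness, the published results we know in this generality determine the two counting functions only up to bounded factors \cite{yang,gekhtman-yang}.

Our proof compares spheres of two different radii directly, by a coupling in the spirit of \cite{young}.
Convexity shows that a geodesic forgets its starting point at rate $1/n$ after distance $n$; this is a quantitative form of a bolicity condition of Kasparov and Skandalis \cite{ks}.
A continuum in $\bd X$ then lets us adjust lengths to within $1/n$ by inserting group elements of size $O(n)$.
(Connectedness is a classical source of non-arithmeticity; see \cite{dolgopyat-rapid,roblin,cantrell}.)
A prescribed insertion has probability at least $e^{-Cn}$, so it occurs often along a geodesic of length $T$ when $n$ is a small multiple of $\log T$.
The example adapts the idea, due to Pollicott \cite{pollicott} for Axiom A flows, that nearly commensurable lengths slow down mixing.

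Two intermediate results may be of independent interest.
Theorem~\ref{equidistribution} is an effective form of the equidistribution theorems of Roblin \cite{roblin} and Link \cite{link}.
Theorem~\ref{mixing} shows that the Bowen--Margulis measure mixes at rate $1/\log t$ for observables that are Lipschitz in Hopf coordinates.
We do not determine the best exponent between $1$ and $22$.
Also, the space in Theorem~\ref{main example} is not geodesically complete, and we do not know whether that hypothesis improves the rate.

\section{Busemann functions and rank one axes}

\subsection{A metric on the compactification}

Let $X$ be a proper $\CAT(0)$ space, and give $\Xb=X\cup\bd X$ the cone topology.
Fix $o\in X$.
Write $|p|=d(o,p)$ for $p\in X$, and $|\g|=|\g o|$ for an isometry $\g$.
For $p\in X$ and $z\in\Xb$, let $[p,z]$ be the geodesic segment or ray from $p$ to $z$.
We often use the following consequence of convexity: if $d(p,p')\le r$, then each of $[p,z]$ and $[p',z]$ lies in the closed $r$-neighborhood of the other.

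For $z\in X$ put $b_z(p,q)=d(z,p)-d(z,q)$.
This extends continuously to $z\in\Xb$, and is the Busemann cocycle when $z\in\bd X$.
Write $b_z(p)=b_z(p,o)$.
The map $z\mapsto b_z$ embeds $\Xb$ in the space of continuous functions on $X$ \cite[II.8.13]{bh}, and $|b_z(p)|\le|p|$.
Hence
\[D(z,z')=\sup_{p\in X}\frac{|b_z(p)-b_{z'}(p)|}{(1+|p|)^2}\]
is a metric on $\Xb$, bounded by $1$, which induces the cone topology.
The word \emph{Lipschitz} on $\Xb$ always refers to $D$.
Since $b_{\g z}(p)=b_z(\g^{-1}p)-b_z(\g^{-1}o)$, we have
\begin{equation}\label{distortion}
D(\g z,\g z')\le 2(1+|\g|)^2D(z,z').
\end{equation}

\begin{lemma}\label{forget}
For every $r$ there is $C$ such that $D(y,z)\le C/(1+|y|)$ whenever $y\in X$, $z\in\Xb$, and $[o,z]$ passes within $r$ of $y$.
\end{lemma}

\begin{proof}
We may assume $|y|>2r$ and, by continuity, $z\in X$.
Choose $q\in[o,z]$ with $d(q,y)\le r$.
Put $t=|q|\ge|y|/2$, and let $p\in X$.
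The $\CAT(0)$ inequality for the triangle $o,p,z$ gives $d(p,q)^2-t^2\le 2t\,b_z(p)+|p|^2$.
The left side equals $2t\,b_q(p)+b_q(p)^2$.
With the triangle inequality, this yields
\[0\le b_q(p)-b_z(p)\le |p|^2/2t.\]
Next, the four-point condition \cite[II.1.11]{bh} and Euclidean geometry give
\[\big|(d(p,q)^2-|q|^2)-(d(p,y)^2-|y|^2)\big|\le 2r|p|.\]
Expanding both differences as before, we get $2t\,|b_q(p)-b_y(p)|\le 4r|p|+|p|^2$.
The two estimates prove the lemma.
\end{proof}

For $y,z\in\Xb$ define
\[\beta(y,z)=\inf_{p\in X}\big(b_y(p)+b_z(p)\big)\in[-\infty,0].\]
This function is upper semicontinuous, and $\beta(\xi,\xi)=-\infty$ for $\xi\in\bd X$.
If a geodesic joins $y$ to $z$, the infimum is attained at each of its points.
In particular,
\begin{equation}\label{finite beta}
b_z(x)=|x|+\beta(x,z)\qquad(x\in X,\ z\in\Xb).
\end{equation}
Moreover, $\beta$ is bounded and Lipschitz on the set of pairs joined by a geodesic passing within a given distance $r$ of $o$, since there the infimum may be taken over $|p|\le r$.

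\subsection{Rank one axes}

STANDING HYPOTHESIS:
Until Section~\ref{sec example}, $\G$ acts geometrically on $X$ and is not virtually free.
An element $a\in\G$ has a rank one axis (one that bounds no flat half-plane), and $o$ lies on this axis.

Write $\g^-$ and $\g^+$ for the endpoints of an axis of $\g$.
We use two facts from \cite[Lemmas III.3.1 and III.3.3]{ballmann}.
\begin{itemize}
\item[(R1)] The endpoints of a rank one geodesic have neighborhoods $V^-,V^+$ in $\Xb$ such that every $y\in V^-$ is joined to every $z\in V^+$ by a geodesic, and all such geodesics pass within a fixed distance $K$ of $o$.
\item[(R2)] For all neighborhoods $U^\pm$ of $a^\pm$ in $\Xb$, we have $a^n(\Xb\setminus U^-)\subseteq U^+$ for all large $n$.
\end{itemize}
Fix disjoint open sets $V^\pm$ and a constant $K$ as in (R1) for the axis of $a$.
Thus every geodesic from $gV^-$ to $gV^+$ passes within $K$ of $go$, for all $g\in\G$.

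If $\g\in\G$ has a rank one axis, then $\langle\g\rangle$ has finite index in the stabilizer of $\g^+$.
Indeed, if $g$ fixes $\g^+$, then $|\g^{-n}g\g^n|$ is bounded for $n\ge0$, so $g$ commutes with a power of $\g$.
Hence $g$ preserves the union of the lines parallel to the axis, on which $\langle\g\rangle$ acts cocompactly.
Since $\G$ is not virtually cyclic, it follows that the orbits $\G a^\pm$ are infinite.

We may therefore choose open neighborhoods $U^\pm$ of $a^\pm$, missing $o$ and with closures in $V^\pm$, each of which has three pairwise disjoint translates.
After replacing $a$ by a power, (R2) shows that the complement of $aU^-$ lies in $U^+$, and the complement of $a^{-1}U^+$ lies in $U^-$.
So there is a finite set $\F\subset\G$ such that
\begin{equation}\label{connectors}
\text{any two points of $\Xb$ lie in some $fU^-$, and in some $f'U^+$, with $f,f'\in\F$.}
\end{equation}
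Fix $r_0$ such that every point of $X$ is within $r_0$ of $\G o$.
Fix $r_1\ge2r_0$ with $r_1\ge K+|f|$ for all $f\in\F$.

\begin{convention}
The letter $C$ and the symbol $O(\cdot)$ denote constants that may change from line to line.
They may depend on the action and on the objects we have fixed, but not on the parameters being varied.
\end{convention}

\section{Shadows}

The group $\G$ is finitely generated and, by (R2), contains a nonabelian free group, so $0<\delta<\infty$.
Patterson's construction gives finite measures $\mu_p$ on $\bd X$ with
\[\g_*\mu_p=\mu_{\g p}\qquad\text{and}\qquad \frac{d\mu_p}{d\mu_q}(\xi)=e^{-\delta b_\xi(p,q)}.\]
We normalize $\mu=\mu_o$ to be a probability measure.
Its support is closed and $\G$-invariant, so it is not $\{a^-\}$, and it contains $a^+$ by (R2).

For $k\in\G$ and $t\ge0$, put
\[\Sh(k)=\{z\in\Xb : [o,z]\text{ passes within $r_1$ of }ko\},\qquad
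\G_t=\{k\in\G : \big||k|-t\big|\le r_0\}.\]
Each $z\in\Xb$ lies in $\Sh(k)$ for at most $C$ elements $k\in\G_t$.
The next lemma is standard.

\begin{lemma}[cf.\ Proposition 2.3 of \cite{knieper}]\label{shadow}
The numbers $e^{\delta|k|}\mu(\Sh(k))$ and $e^{-\delta t}\,\#\G_t$ are bounded above and below by positive constants.
In particular, at most $Ce^{\delta t}$ elements $\g\in\G$ satisfy $|\g|\le t$.
\end{lemma}

\begin{proof}
On $\Sh(k)$ we have $b_\xi(o,ko)\ge|k|-2r_1$, so $\mu(\Sh(k))\le Ce^{-\delta|k|}$.
Choose $f\in\F$ with $o\in kfU^-$.
Then $kfU^+\subseteq\Sh(k)$, and $\mu(kfU^+)\ge e^{-\delta|kf|}\mu(U^+)$.
Finally, the sets $\Sh(k)$ with $k\in\G_t$ cover $\bd X$ with bounded multiplicity.
\end{proof}

\section{Adjusting lengths}

This section uses the full strength of the assumption that $\G$ is not virtually free.

\begin{lemma}\label{continuum}
There are $g,g'\in\G$ and a compact set $E\subseteq gU^+\cap g'U^+\cap\bd X$ such that the function
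\[\Phi=\beta(ga^-,\cdot)-\beta(g'a^-,\cdot)\]
maps $E$ onto an interval of positive length.
\end{lemma}

\begin{proof}
Suppose $\bd X$ were totally disconnected.
Then $X$ would contain no flat plane, so $\G$ would be hyperbolic \cite[III.H.1.5]{bh} with totally disconnected boundary, hence virtually free \cite[Theorem 8.1]{kb}.
So some compact connected set $E_0\subseteq\bd X$ contains two points $\xi_1\ne\xi_2$.

Along $[o,\xi_1]$, the function $b_{\xi_2}-b_{\xi_1}$ is convex and nonnegative, vanishes at $o$, and is not identically zero.
It is therefore unbounded on $\G o$.
Given $k\in\G$, use \eqref{connectors} to choose $f\in\F$ with $\xi_1,\xi_2\in kfU^+$, and put $g=kf$.
The geodesics from $ga^-$ to $\xi_1$ and $\xi_2$ pass within $r_1$ of $ko$, so
\[\beta(ga^-,\xi_2)-\beta(ga^-,\xi_1)=b_{\xi_2}(ko)-b_{\xi_1}(ko)+O(1),\]
uniformly in $k$.
Two suitable choices of $k$ thus give $g,g'$ for which $\Phi(\xi_1)$ and $\Phi(\xi_2)$ are finite and distinct.
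In particular $ga^-\ne g'a^-$.

By (R2), the open sets $ga^{-n}U^+$ increase to $\Xb\setminus\{ga^-\}$.
By (R1), the function $\beta(ga^-,\cdot)$ is finite and continuous on each of them.
It tends to $-\infty$ at $ga^-$ by upper semicontinuity.
The same holds for $g'$.
Hence $\Phi\colon\Xb\to[-\infty,\infty]$ is continuous, and infinite exactly at $ga^-$ and $g'a^-$.
Let $I$ be the closed interval between $\Phi(\xi_1)$ and $\Phi(\xi_2)$, and put $E=E_0\cap\Phi^{-1}(I)$.
Then $\Phi(E)=I$, and $E$ is compact and misses $ga^-$ and $g'a^-$.
Now replace $g,g'$ by $ga^{-n},g'a^{-n}$ for large $n$; this does not change $\Phi$.
\end{proof}

Let $S$ be the semigroup of all $w\in\G$ such that $wU^+\subseteq U^+$ and $w^{-1}U^-\subseteq U^-$.
It contains $a$.
For $w\in S$ define
\[\Lambda(w)=\beta(a^-,wa^+)+b_{wa^+}(o,wo)=\inf_{p\in X}\big(b_{a^-}(p,o)+b_{wa^+}(p,wo)\big).\]

\begin{lemma}\label{dense}
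There is an interval $I$ of positive length with the following property.
For every $s\in I$ and $n\ge1$ there are $w,w'\in S$ with $|w|,|w'|\le Cn$ and
\[|\Lambda(w)-\Lambda(w')-s|\le C/n.\]
\end{lemma}

\begin{proof}
We may assume $n$ is large.
Take $g,g',E,\Phi$ from Lemma~\ref{continuum}, and let $\xi\in E$.
Choose $k\in\G_n$ with $\xi\in\Sh(k)$.
By Lemma~\ref{forget}, the set $\Sh(k)$ has diameter $O(1/n)$.
Since $E$ is compact, it follows that $\Sh(k)\subseteq gU^+\cap g'U^+$.

Let $Y=gU^-\cup g'U^-\cup\{o\}$.
As $ko\in\Sh(k)$, every geodesic from $ko$ to $Y$ passes within $C$ of $o$.
So $k^{-1}Y$ has diameter $O(1/n)$, again by Lemma~\ref{forget}.
The open cover $\{fU^-\}_{f\in\F}$ of $\Xb$ has a positive Lebesgue number, so $Y\subseteq kfU^-$ for some $f\in\F$.
In particular $o\in kfU^-$, and hence $kfU^+\subseteq\Sh(k)$.
These inclusions show that $w=g^{-1}kf$ and $w'=g'^{-1}kf$ lie in $S$.

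Put $\zeta=kfa^+\in\Sh(k)$.
Translating the infimum that defines $\Lambda(w)$ by $g$ gives
\[\Lambda(w)=\beta(ga^-,\zeta)-b_{ga^-}(go)-b_\zeta(kfo),\]
and similarly for $w'$.
Thus $\Lambda(w)-\Lambda(w')=\Phi(\zeta)+s_0$, where $s_0$ depends only on $g$ and $g'$.
Since $\Phi$ is Lipschitz on $gU^+\cap g'U^+$, we have $\Phi(\zeta)=\Phi(\xi)+O(1/n)$.
Take $I=\Phi(E)+s_0$.
\end{proof}

The next proposition says that geodesics arriving from two arbitrary points can be continued so that they merge, with a prescribed difference in length.

\begin{proposition}\label{steering}
For all $y,y'\in X$, $|s|\le2r_0$, and integers $n\ge1$, there are $u,u'\in\G$ with $|u|,|u'|\le Cn$ such that:
\begin{enumerate}
\item[(a)] $y\in uU^-$, and every geodesic from $y$ to $uU^+$ passes within $r_1$ of $o$; likewise for $y'$ and $u'$;
\item[(b)] $b_z(u^{-1}y,u'^{-1}y')=|y|-|y'|+s+O(1/n)$ for all $z\in U^+$.
\end{enumerate}
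The constants do not depend on $y,y',s,n$.
\end{proposition}

\begin{proof}
Call $b_{a^+}(x,x')$ the \emph{lag} of a pair $x,x'\in U^-\cap X$.
Choose $f,f'\in\F$ with $y\in fU^-$ and $y'\in f'U^-$.
By \eqref{finite beta}, the pair $f^{-1}y,f'^{-1}y'$ has lag $|y|-|y'|+O(1)$.

Applying $a^{-n}$ to both points of a pair preserves the lag and moves the points into $a^{-n}U^-$.
Since $o\in a^{-n}U^+$, every geodesic from $o$ to $a^{-n}U^-$ passes within $K$ of $a^{-n}o$.
So $a^{-n}U^-$ lies within $O(1/n)$ of $a^-$, by Lemma~\ref{forget}.
By \eqref{finite beta}, all $x\in a^{-n}U^-\cap X$ and $z\in U^+$ therefore satisfy
\begin{equation}\label{far source}
b_z(x)=|x|+\beta(a^-,z)+O(1/n).
\end{equation}
Thus for a pair in $a^{-n}U^-$, the lag and all the numbers $b_z(x,x')$, $z\in U^+$, equal $|x|-|x'|+O(1/n)$.
If $w\in S$, then $w^{-1}x\in U^-$, and \eqref{far source} with $z=wa^+$ gives
\[b_{a^+}(w^{-1}x)=b_{wa^+}(x)+b_{wa^+}(o,wo)=|x|+\Lambda(w)+O(1/n).\]
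So applying $a^{-n}$ to both points, and then $w^{-1}$ to the first and $w'^{-1}$ to the second, changes the lag by $\Lambda(w)-\Lambda(w')+O(1/n)$.

By Lemma~\ref{dense}, two such steps (with the roles of $w,w'$ exchanged in the second) produce any change in $I-I$, up to $O(1/n)$.
Hence a bounded number $N$ of steps brings the lag to $|y|-|y'|+s+O(1/n)$.
We finish by applying $a^{-n}$ once more.
This gives (b) for
\[u=fa^nw_1a^n\cdots w_Na^n\qquad\text{and}\qquad u'=f'a^nw_1'a^n\cdots w_N'a^n.\]
Since $f^{-1}u\in S$, we have $y\in fU^-\subseteq uU^-$ and $uU^+\subseteq fU^+$.
The same holds for $u'$, which gives (a).
\end{proof}

\section{Equidistribution}

\subsection{Combs}

For each $t\ge0$, fix a Borel partition of $\bd X$ into sets $Q^t_k\subseteq\Sh(k)$, indexed by $k\in\G_t$; some may be empty.
Fix a Lipschitz function $h\colon\Xb\to[0,1]$ that vanishes outside $U^+$ and has $h(a^+)=1$.
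For $g\in\G$, define a function on $\Xb$ by
\[h_g=\frac{h\circ g^{-1}}{\mu(h\circ g^{-1})}.\]
It vanishes outside $gU^+$ and has $\mu$-integral $1$.
Its denominator satisfies
\begin{equation}\label{mass}
\mu(h\circ g^{-1})=\int h(\xi)e^{-\delta b_\xi(g^{-1}o)}\,d\mu(\xi)\ge e^{-\delta|g|}\mu(h).
\end{equation}

\begin{definition}
An \emph{$n$-extension} of $k\in\G$ is an element $g\in\G$ such that $d(ko,go)\le n$, $o\in gU^-$, and $gU^+\subseteq\Sh(k)$.
An \emph{$n$-comb at depth $t$} is a function
\[A=\sum_{k\in\G_t}\mu(Q_k^t)A^k,\]
where each $A^k$ is a convex combination of functions $h_g$, with $g$ an $n$-extension of $k$.
\end{definition}

By \eqref{connectors}, every $k$ has an $r_1$-extension $kf$.
A comb concentrates the mass of each $Q^t_k$ on small standard pieces, which we are free to choose.
The next lemma shows that, whatever we choose, combs at many different depths average to nearly $1$.

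\begin{lemma}\label{combs}
For every $\rho>0$ there is $C$ such that the following holds for all $n\ge1$ and all integers $J\ge e^{Cn}$.
Let $A_1,\dotsc,A_J$ be $n$-combs at depths $t_1<\dotsb<t_J$ with $t_{j+1}-t_j\ge J$, and let $\bar A=\frac1J\sum_jA_j$.
Then for $R\ge t_J+J+\rho$,
\[\sum_{||\g|-R|\le\rho}|\bar A(\g o)-1|\le Ce^{\delta R}J^{-1/4}.\]
\end{lemma}

\begin{proof}
Let $A$ be an $n$-comb at depth $t$.
By Lemma~\ref{shadow} and \eqref{mass},
\[\mu(Q_k^t)/\mu(h\circ g^{-1})\le Ce^{\delta n}\]
for each $n$-extension $g$ of $k\in\G_t$.
Since the shadows have bounded multiplicity, $A\le Ce^{\delta n}$.

Next let $z,z'\in\Sh(k')$, where $k'\in\G_{t'}$ and $t'\ge t+J$.
By convexity, the points at distance $t$ from $o$ on $[o,z]$ and $[o,z']$ are within $C$ of each other.
If $A^k$ is nonzero at $z$ or $z'$, then $ko$ is within $C$ of both points.
There are boundedly many such $k$, and for each of them $[ko,z]$ and $[ko,z']$ pass within $C$ of $k'o$.
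Lemma~\ref{forget} gives $D(k^{-1}z,k^{-1}z')\le C/J$.
By \eqref{distortion}, $D(g^{-1}z,g^{-1}z')\le Cn^2/J$ for each $n$-extension $g$ of $k$.
Hence $|A(z)-A(z')|\le Cn^2e^{\delta n}/J$.
By our hypothesis on $J$, we may conclude that
\begin{equation}\label{oscillation}
A\le J^{1/2},\quad\text{and $A$ varies by at most $J^{-1/2}$ on each such $\Sh(k')$.}
\end{equation}

Let $i<j$.
The measures $A_j\mu$ and $\mu$ are both convex combinations, with the same coefficients $\mu(Q_k^{t_j})$, of probability measures on the sets $\Sh(k)$, $k\in\G_{t_j}$.
So \eqref{oscillation} gives
\[\Big|\int(A_i-1)(A_j-1)\,d\mu\Big|=\Big|\int A_iA_j\,d\mu-\int A_i\,d\mu\Big|\le J^{-1/2}.\]
Also $\int(A_j-1)^2\,d\mu\le J^{1/2}$.
Therefore $\int(\bar A-1)^2\,d\mu\le2J^{-1/2}$, and $\int|\bar A-1|\,d\mu\le2J^{-1/4}$.

Finally put $t_*=t_J+J$.
To each $\g$ in the sum, assign $k\in\G_{t_*}$ such that $ko$ is within $r_0$ of the point of $[o,\g o]$ at distance $t_*$ from $o$.
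By Lemma~\ref{shadow}, each $k$ is assigned to at most $Ce^{\delta(R-t_*)}\le Ce^{\delta R}\mu(\Sh(k))$ elements $\g$.
By \eqref{oscillation}, the sum is at most
\[Ce^{\delta R}\sum_{k\in\G_{t_*}}\int_{\Sh(k)}\big(|\bar A-1|+J^{-1/2}\big)\,d\mu\le Ce^{\delta R}J^{-1/4}.\qedhere\]
\end{proof}

\subsection{The coupling}

Let $\Omega=\Xb\times\Xb\times\R$.
For a compactly supported function $F$ on $\Omega$, put
\[M_R(F)=e^{-\delta R}\sum_{\g\in\G}F(\g^{-1}o,\g o,|\g|-R).\]

\begin{theorem}\label{equidistribution}
There is $c>0$ such that the measure $M=c\,\mu\times\mu\times e^{\delta\tau}d\tau$ on $\Omega$ has the following property.
For every $\rho>0$ there is $C$ such that, for all $R\ge C$ and all continuous $F$ vanishing where $|\tau|\ge\rho$,
\[|M_R(F)-M(F)|\le C\Big(\frac{M(|F|)}{\log R}+M(\omega_F)+\frac{\sup|F|}{R^{1/8}}\Big).\]
Here $\omega_F(y,z,\tau)$ is the supremum of $|F(y',z',\tau')-F(y,z,\tau)|$ over all points with $D(y,y')\le C/R$, $D(z,z')\le C/R$, and $|\tau-\tau'|\le C/\log R$.
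\end{theorem}

\begin{proof}
Let $R_0$ be large and let $R,R'\ge R_0$.
For now, define $\omega_F$ using $R_0$ in place of $R$.
We compare $M_R$ with the measure
\[M'_{R'}(F)=e^{-\delta R'}\sum_{\g'\in\G}\int F(\g'^{-1}o,\eta,|\g'|-R')\,d\mu(\eta).\]
Put $J=\lfloor\sqrt{R_0}/2\rfloor$.
For $1\le j\le J$, put $d_j=\frac23R_0-jJ\ge\frac5{12}R_0$, and use the depths
\[t_j=R-d_j\qquad\text{and}\qquad t_j'=R'-d_j.\]
Let $n=\lfloor c_1\log R_0\rfloor$.
Here $c_1>0$ is so small that Lemma~\ref{combs} applies, with this $J$ and with $\rho+1$, to $Cn$-combs, where $C$ is the constant of Proposition~\ref{steering}.

Fix $j$, $k\in\G_{t_j}$, and $k'\in\G_{t'_j}$.
Apply Proposition~\ref{steering} with $y=k^{-1}o$, $y'=k'^{-1}o$, and $s=(R-|k|)-(R'-|k'|)$.
Then $g=ku$ and $g'=k'u'$ are $Cn$-extensions of $k$ and $k'$, and
\begin{equation}\label{matched}
b_z(g^{-1}o,g'^{-1}o)=R-R'+O(1/n)\qquad\text{for all }z\in U^+.
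\end{equation}
For each $\g_1\in\G$ with $\g_1o\in U^+$, we match $\g=g\g_1$ with $\g'=g'\g_1$.
This accounts for all $\g$ with $h_g(\g o)\ne0$ and all $\g'$ with $h_{g'}(\g'o)\neq0$.
By \eqref{matched} and the equality in \eqref{mass},
\[|\g|-R=|\g'|-R'+O(1/n),\qquad e^{-\delta R}h_g(\g o)=e^{-\delta R'}h_{g'}(\g'o)\,(1+O(1/n)).\]

Suppose one of $|\g|-R$ and $|\g'|-R'$ lies in $[-\rho,\rho]$.
Then $|\g_1|\ge d_j-O(n)\ge R_0/3$.
The geodesics from $\g_1o\in U^+$ to $g^{-1}o,g'^{-1}o\in U^-$ pass within $K$ of $o$.
Translating by $\g_1^{-1}$ and applying Lemma~\ref{forget}, we get $D(\g^{-1}o,\g'^{-1}o)\le C/R_0$.
Also $\g o\in\Sh(k)$ and $t_j\ge R_0/3$, so $D(\g o,\eta)\le C/R_0$ for every $\eta\in Q_k^{t_j}$.

Thus for each such $\eta$, writing $v_{\g'}=(\g'^{-1}o,\eta,|\g'|-R')$, we have
\begin{multline*}
\Big|e^{-\delta R}\sum_\g F(\g^{-1}o,\g o,|\g|-R)\,h_g(\g o)-e^{-\delta R'}\sum_{\g'}F(v_{\g'})\,h_{g'}(\g'o)\Big|\\
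\le Ce^{-\delta R'}\sum_{\g'}\Big(\omega_F+\frac{|F|}{n}\Big)(v_{\g'})\,h_{g'}(\g'o).
\end{multline*}
Integrate this over $\eta\in Q_k^{t_j}$ against $\mu$, multiply by $\mu(Q_{k'}^{t'_j})$, sum over $k$ and $k'$, and average over $j$.
For each $j$, the functions $h_g$ add up to a comb at depth $t_j$.
For each $j$ and each fixed $\eta\in\bd X$, the index $k$ is determined, and the functions $h_{g'}$ add up to a comb at depth $t_j'$.
Lemma~\ref{combs} lets us replace each average of combs by $1$, uniformly in $\eta$.
We obtain
\begin{equation}\label{comparison}
|M_R(F)-M'_{R'}(F)|\le C\Big(\frac{M'_{R'}(|F|)}{\log R_0}+M'_{R'}(\omega_F)+\frac{\sup|F|}{R_0^{1/8}}\Big).
\end{equation}

For fixed $F$, the right side tends to $0$ as $R_0\to\infty$, by uniform continuity and Lemma~\ref{shadow}.
Since $R$ and $R'$ vary independently, $M_R$ and $M'_R$ converge vaguely to a common limit $M$.
Like each $M_R'$, it is the product of $\mu$ in the second variable with a measure in the other two.
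Like each $M_R$, it is symmetric in the first two variables.
So $M=\mu\times\mu\times\nu$ for a measure $\nu$ on $\R$.
Comparing $M_R$ with $M_{R+s}$ shows that $e^{-\delta\tau}d\nu(\tau)$ is translation invariant.
Hence $d\nu=c\,e^{\delta\tau}d\tau$, and $c>0$ by Lemma~\ref{shadow}.

To finish, take $R_0=R$ in \eqref{comparison} and let $R'\to\infty$.
The function $\omega_F$ is bounded and upper semicontinuous with compact support, so $\limsup M'_{R'}(\omega_F)\le M(\omega_F)$.
\end{proof}

Write $\norm{\cdot}_{\Lip}$ for the sum of the supremum norm and the Lipschitz constant.

\begin{corollary}\label{cutoff}
Let $\theta$ be a Lipschitz function on $\Xb\times\Xb$, and let $\lambda\colon\G\to\R$ satisfy
\[\lambda(\g)=|\g|+\theta(\g^{-1}o,\g o)+O(1/(1+|\g|)).\]
Then, uniformly over Lipschitz functions $H\ge0$ on $\Xb\times\Xb$,
\begin{multline*}
\sum_{T-1<\lambda(\g)\le T}H(\g^{-1}o,\g o)
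=c\Big(\iint He^{-\delta\theta}\,d\mu\,d\mu\Big)\Big(\int_{T-1}^Te^{\delta t}dt\Big)\Big(1+O\Big(\frac1{\log T}\Big)\Big)\\
+O\big(e^{\delta T}T^{-1/8}\norm{H}_{\Lip}\big).
\end{multline*}
\end{corollary}

\begin{proof}
The sum lies between $e^{\delta T}M_T(F^-)$ and $e^{\delta T}M_T(F^+)$, where $F^\pm=H\cdot\chi^\pm(\tau+\theta)$.
Here $\chi^\pm\colon\R\to[0,1]$ are continuous and agree with the indicator function of $(-1,0]$ except within $1/\log T$ of its endpoints.
We have $\omega_{F^\pm}\le C\norm{H}_{\Lip}/T$, except where $\tau+\theta$ is within $O(1/\log T)$ of $-1$ or $0$.
There $\omega_{F^\pm}\le H+C\norm{H}_{\Lip}/T$.
Apply Theorem~\ref{equidistribution}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main orbit}]
We have $d(p,\g q)=|\g|+b_{\g^{-1}o}(q)+b_{\g q}(p)$, and Lemma~\ref{forget} gives $D(\g q,\g o)=O(1/(1+|\g|))$.
So Corollary~\ref{cutoff} applies with $\lambda(\g)=d(p,\g q)$, $\theta(y,z)=b_y(q)+b_z(p)$, and $H=1$.
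The double integral equals $\norm{\mu_p}\norm{\mu_q}$.
Sum the result over the intervals $(T-i-1,T-i]$ with $0\le i\le T/2$.
The remaining elements number $O(e^{\delta T/2})$.
\end{proof}

\section{Mixing}

STANDING HYPOTHESIS:
In this section and the next, $\G$ acts freely.
Thus $\G$ is torsion-free, and every nontrivial element has an axis.

\subsection{The Bowen--Margulis measure}

We identify a geodesic line $\sigma$ with its \emph{Hopf coordinates} $(\sigma^-,\sigma^+,b_{\sigma^-}(\sigma(0)))\in\Omega$.
The geodesic flow and the $\G$-action extend to $\Omega$ by
\[\phi^t(y,z,s)=(y,z,s+t),\qquad \g(y,z,s)=(\g y,\g z,s-b_y(\g^{-1}o)).\]
Let $\Reg\subseteq\bd X\times\bd X$ be the set of pairs of endpoints of rank one geodesics.
By (R1), $\Reg$ is open, and $\G$ acts properly, hence freely, on $\Reg\times\R$.
The measure
\[dm=e^{-\delta\beta(\xi,\eta)}\,d\mu(\xi)\,d\mu(\eta)\,ds\]
on $\Reg\times\R$ is invariant under $\G$ and $\phi^t$.
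Its quotient $m_\G$ is finite, since every orbit contains a line with $|\sigma(0)|\le r_0$, and such lines have $|\beta|\le2r_0$ and $|s|\le r_0$.
When $X$ is geodesically complete, $m_\G$ is, up to scale, the measure of maximal entropy of \cite{ricks-mixing,ricks-entropy}.

For a function $\psi$ with compact support in $\Reg\times\R$, write $\widehat\psi=\sum_{\g\in\G}\psi\circ\g^{-1}$.

\begin{theorem}\label{mixing}
Let $\psi_1,\psi_2$ be Lipschitz functions with compact support in $\Reg\times\R$.
Then
\[\int\widehat\psi_1\cdot(\widehat\psi_2\circ\phi^t)\,dm_\G=c\,m(\psi_1)\,m(\psi_2)+O\Big(\frac1{\log t}\Big),\]
where $c$ is the constant of Theorem~\ref{equidistribution}.
\end{theorem}

We show in Corollary~\ref{constant} that $c=1/\norm{m_\G}$.

\begin{proof}
By (R1) and compactness, there is an open set $N\subseteq\Xb\times\Xb$ with the following properties.
The supports of the $\psi_i$ lie in $N\times\R$, each pair in $N$ is joined by a geodesic, and all these geodesics pass within $C$ of $o$.
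Extend the $\psi_i$ to Lipschitz functions on $\Omega$ with compact support in $N\times\R$.

The correlation equals $\sum_\g\int\psi_1\cdot(\psi_2\circ\g^{-1}\phi^t)\,dm$.
In the term for $\g$, substitute $\eta=\g\eta'$.
By \eqref{finite beta},
\[b_\xi(\g o)=|\g|+\beta(\xi,\g o),\qquad d\mu(\eta)=e^{-\delta|\g|-\delta\beta(\g^{-1}o,\eta')}\,d\mu(\eta').\]
With $\tau=|\g|-t$, the term is therefore $e^{-\delta|\g|}$ times the integral of
\[\psi_1(\xi,\g\eta',s)\,e^{-\delta\beta(\xi,\g\eta')}\;\psi_2\big(\g^{-1}\xi,\eta',s-\tau-\beta(\xi,\g o)\big)\,e^{-\delta\beta(\g^{-1}o,\eta')}\]
against $ds\,d\mu(\xi)\,d\mu(\eta')$.

Now replace $\g\eta'$ by $\g o$ and $\g^{-1}\xi$ by $\g^{-1}o$.
If the integrand is nonzero either before or after this change, then $s,\tau=O(1)$, the ray $[o,\g\eta']$ passes within $C$ of $\g o$, and the ray $[\g o,\xi]$ passes within $C$ of $o$.
In that case $\beta(\g^{-1}o,\eta')$ is bounded, and by Lemma~\ref{forget} both replacements move points by $O(1/t)$.
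By Lemma~\ref{shadow}, the correlation is thus $M_t(F)+O(1/t)$, where
\[F(y,z,\tau)=e^{-\delta\tau}\iiint\psi_1(\xi,z,s)\,\psi_2\big(y,\eta',s-\tau-\beta(\xi,z)\big)\,e^{-\delta\beta(\xi,z)-\delta\beta(y,\eta')}\,ds\,d\mu(\xi)\,d\mu(\eta').\]
Since $\beta$ is bounded and Lipschitz on $N$, the function $F$ is Lipschitz with compact support.
Integrating first in $\tau$ shows that $M(F)=c\,m(\psi_1)\,m(\psi_2)$.
Apply Theorem~\ref{equidistribution}.
\end{proof}

\subsection{Gates}

Fix Lipschitz functions $h^\pm\colon\Xb\to[0,1]$, with compact support in $V^\pm$, equal to $1$ on a neighborhood of the closure of $U^\pm$.
We say a line $\sigma$ \emph{passes the gate} $g\in\G$ if $h^-(g^{-1}\sigma^-)=h^+(g^{-1}\sigma^+)=1$.
Then $\sigma$ is rank one and comes within $K$ of $go$.
We say $\sigma$ \emph{avoids gates} on an interval $I$ if it passes no gate $g$ with $go$ within $K$ of $\sigma(I)$.
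Let $G(L)$ be the set of $\g\in\G$ for which some line $\sigma$ avoids gates on $[0,L]$ and satisfies $d(\sigma(0),o)\le r_0$ and $d(\sigma(L),\g o)\le r_0$.

\begin{lemma}[cf.\ Theorem C of \cite{yang}]\label{gap}
There is $\kappa>0$ such that $\#G(L)\le Ce^{(\delta-\kappa)L}$ for all $L\ge0$.
\end{lemma}

\begin{proof}
We have $G(L+L')\subseteq G(L)G(L')$, so it suffices to show $\#G(L)=o(e^{\delta L})$.
Apply Lemma~\ref{combs} with $R=L$, $\rho=2r_0$, $J=\lfloor\sqrt L/2\rfloor$, and $r_1$-combs at depths in $[L/3,2L/3]$.
All but $o(e^{\delta L})$ of the elements $\g$ with $||\g|-L|\le2r_0$ have $\bar A(\g o)\ne0$.
For each such $\g$ there is $g$ with
\[o\in gU^-,\qquad \g o\in gU^+,\qquad L/4\le|g|\le3L/4.\]
Let $\sigma$ be any line with $\sigma(0)$ and $\sigma(L)$ within $r_0$ of $o$ and $\g o$.
Then $go$ is within $K+r_0$ of $\sigma([L/5,4L/5])$.
By Lemma~\ref{forget}, both $D(g^{-1}\sigma^+,g^{-1}\g o)$ and $D(g^{-1}\sigma^-,g^{-1}o)$ are $O(1/L)$.
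So for large $L$, the line $\sigma$ passes the gate $g$, and it comes within $K$ of $go$ during $[0,L]$.
Hence $\g\notin G(L)$.
\end{proof}

The position of a geodesic need not depend on its endpoints in a Lipschitz way.
So we will measure time along a geodesic by weighting its passages through gates.
Fix a Lipschitz function $\chi\ge0$ on $\R$, supported in $[-1,1]$, with integral $1$.
Put $\psi(y,z,s)=h^-(y)h^+(z)\chi(s)$.
For $L\ge K+2$, define
\[W_L=\int_{-L}^L\widehat\psi\circ\phi^t\,dt,\qquad\Theta_L=\min(W_L,1),\qquad\psi_L=\psi\cdot\int_{-L}^L\frac{dt}{\max(W_L\circ\phi^t,1)}.\]

\begin{lemma}\label{weights}
The following hold.
\begin{enumerate}
\item[(a)] The formula for $\psi_L$ defines a function on $\Omega$ with $\norm{\psi_L}_{\Lip}\le e^{CL}$.
\item[(b)] The functions $\widehat\psi_L$ and $\Theta_L$ have the same integral against $m_\G$ and over each closed rank one orbit.
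Their integrals over any orbit segment in $\Reg\times\R$ differ by $O(L^2)$.
\item[(c)] If $\Theta_L(\sigma)<1$, then $\sigma$ avoids gates on $[0,L-K-1]$.
\item[(d)] $\int(1-\Theta_L)\,dm_\G=O(e^{-\kappa L})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v=(y,z,s)\in V^-\times V^+\times[-2,2]$ and $|t|\le2L$.
If $\psi(g^{-1}\phi^tv)\ne0$, then a geodesic from $y$ to $z$ passes within $K$ of both $o$ and $go$, and $b_y(go)=t+O(1)$.
Hence $|g|\le2L+C$.
There are at most $e^{CL}$ such $g$.
By \eqref{distortion} and the definition of $D$, each $\psi\circ g^{-1}\phi^t$ has Lipschitz constant $O(L^2)$.
This proves (a).

Part (b) follows from Fubini's theorem, since $W_L$ is $\G$-invariant, $\widehat\psi$ is bounded on $\Reg\times\R$, and $W_L/\max(W_L,1)=\Theta_L$.

If $\sigma$ passes the gate $g$ and $d(go,\sigma(t_0))\le K$, then $t\mapsto\psi(g^{-1}\phi^t\sigma)$ has integral $1$ and is supported where $|t-t_0|\le K+1$.
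This proves (c).

By (c), a line with $|\sigma(0)|\le r_0$ and $\Theta_L(\sigma)<1$ has $\sigma^+\in\Sh(\g)$ for some $\g\in G(L-K-1)$.
So (d) follows from Lemmas~\ref{shadow} and~\ref{gap}.
\end{proof}

\begin{corollary}\label{constant}
We have $c=1/\norm{m_\G}$, and $c\,m(\psi_L)=1+O(e^{-\kappa L})$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{mixing} to $\psi$ and $\psi_L$, average over $t\in[0,T]$, and let $T\to\infty$.
By Lemma~\ref{weights}(b), we may replace $\widehat\psi_L$ by $\Theta_L$ in the average.
Then (d) gives $c\,m(\psi)\,m(\psi_L)=m(\psi)+O(e^{-\kappa L})$.
Finally, $m(\psi)>0$, and $m(\psi_L)\to\norm{m_\G}$ by (b) and (d).
\end{proof}

\section{Closed geodesics}

Write $\ell(\g)$ for the translation length of $\g$.
Then $P_T$ is the number of nontrivial conjugacy classes in $\G$ with $\ell\le T$.

\begin{lemma}\label{closing}
Suppose $|\g|$ is large, and one of the pairs $(\g^-,\g^+)$ and $(\g^{-1}o,\g o)$ lies in $\supp h^-\times\supp h^+$.
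Then both pairs lie in $V^-\times V^+$, and
\[D(\g^\pm,\g^{\pm1}o)=O(1/|\g|),\qquad\ell(\g)=|\g|+\beta(\g^{-1}o,\g o)+O(1/|\g|).\]
\end{lemma}

\begin{proof}
In the first case, an axis of $\g$ passes within $K$ of $o$ and of $\g^{\pm1}o$, and Lemma~\ref{forget} gives the estimate for $D$.
In the second case, every geodesic from $o\in\g V^-$ to $\g V^+$ passes within $K$ of $\g o$.
So $\g V^+$ lies within $O(1/|\g|)$ of $\g o$, and hence lies in $V^+$.
Thus $\g^no\in\g V^+$ for all $n\ge2$, which gives the estimate for $\g^+$.
The argument for $\g^-$ is the same.

In either case both pairs lie in $V^-\times V^+$, where $\beta$ is Lipschitz.
By \eqref{finite beta}, we have $\ell(\g)=b_{\g^+}(\g^{-1}o)=|\g|+\beta(\g^{-1}o,\g^+)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main closed}]
Let $L=\kappa^{-1}\log\log T$ and $H(y,z)=\int\psi_L(y,z,s)\,ds$.
Then $\norm{H}_{\Lip}\le(\log T)^C$.
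Let $\theta$ be a Lipschitz function on $\Xb\times\Xb$ that agrees with $\beta$ on $V^-\times V^+$.
Put $\lambda(\g)=\ell(\g)$ when Lemma~\ref{closing} applies, and $\lambda(\g)=|\g|+\theta(\g^{-1}o,\g o)$ otherwise.
By Lemma~\ref{closing} and Corollaries~\ref{cutoff} and~\ref{constant},
\begin{equation}\label{weighted count}
\sum_{T-1<\ell(\g)\le T}H(\g^-,\g^+)=\Big(1+O\Big(\frac1{\log T}\Big)\Big)\int_{T-1}^Te^{\delta t}\,dt.
\end{equation}
We now group this sum by conjugacy classes.
Each class has a representative with an axis that passes within $r_0$ of $o$.

A class that is not rank one contributes nothing.
Its axes avoid gates, so it meets $G(T-1)G(\ell-T+1)$.
By Lemma~\ref{gap}, there are $O(e^{(\delta-\kappa)T})$ such classes.

Next let $\g$ be a rank one element that is not a proper power, with axis $\sigma$.
The stabilizer of $(\g^-,\g^+)$ is virtually cyclic and torsion-free, so it equals $\langle\g\rangle$.
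By Lemma~\ref{weights}(b), the sum of $H$ over the class of $\g$ is
\[\sum_{g\in\G/\langle\g\rangle}H(g\g^-,g\g^+)=\int_0^{\ell(\g)}\widehat\psi_L(\phi^t\sigma)\,dt=\int_0^{\ell(\g)}\Theta_L(\phi^t\sigma)\,dt\le\ell(\g).\]
The class of any positive power of $\g$ gives the same sum.
By Lemma~\ref{shadow}, there are $O(Te^{\delta T/2})$ classes of proper powers with $\ell\le T$, so they are negligible.

It remains to bound the total time $t\in[0,\ell(\g))$ with $\Theta_L(\phi^t\sigma)<1$, summed over the remaining classes.
For such a $t$, choose $g$ with $d(go,\sigma(t))\le r_0$.
Put $L'=L-K-1$.
By Lemma~\ref{weights}(c), the conjugate $g^{-1}\g g$ is the product of an element of $G(L')$ and an element $\g'$ with $|\g'|\le T-L'+2r_0$.
There are $O(e^{\delta T-\kappa L})$ such products.
Each one determines the class of $\g$, and it determines $g$ up to the centralizer $\langle\g\rangle$.
Hence it determines $t$ to within $2r_0$, modulo $\ell(\g)$.
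So the total time is $O(e^{\delta T-\kappa L})=O(e^{\delta T}/\log T)$.

Thus the right side of \eqref{weighted count} also gives the sum of the lengths of all classes with $T-1<\ell\le T$.
Therefore
\[P_T-P_{T-1}=\Big(1+O\Big(\frac1{\log T}\Big)\Big)\int_{T-1}^T\frac{e^{\delta t}}{t}\,dt.\]
Summing as in the proof of Theorem~\ref{main orbit} completes the proof.
\end{proof}

\section{A slow example}\label{sec example}

We now prove Theorem~\ref{main example}.
We attach a small prism to a flat torus.
We then shape its base so that, for infinitely many $N$, the loops at its top of length up to about $N$ have lengths extremely close to $N^{-22}\Z$.

\subsection{The spaces}

In $\R^2$, write $u_\theta=(\cos\theta,\sin\theta)$, $u_\theta^\perp=(-\sin\theta,\cos\theta)$, and $r(x)=\sqrt{1+\norm{x}^2}$.
Let $\mathcal B$ be a small open ball, in the Banach space of $\pi$-periodic $C^3$ functions, about the constant $(1-\sqrt{17})/4$.
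For $q\in\mathcal B$, define
\[x(\theta)=\alpha(\theta)u_\theta+q'(\theta)u_\theta^\perp,\qquad\text{where }\alpha=\frac{q^2-1-q'^2}{2q}.\]
At the center of $\mathcal B$, this curve is the circle of radius $1/4$.
If $\mathcal B$ is small, the curve is $C^2$-close to that circle.
So it bounds a convex body $B_q=-B_q$ that contains $0$ and lies in the open disc of radius $1/3$.

A direct computation gives $\ip{x(\theta)}{u_\theta}-r(x(\theta))=q(\theta)$.
Differentiating this identity shows that $u_\theta-\nabla r(x(\theta))$ is normal to the curve; it points outward because $\mathcal B$ is small.
Since $r$ is convex, it follows that
\begin{equation}\label{dual}
\max_{x\in B_q}\big(\ip{x}{u_\theta}-r(x)\big)=q(\theta),\quad\text{with equality at }x=x(\theta).
\end{equation}

Glue the prism $B_q\times[0,1]$ to the torus $\R^2/\Z^2$ along $B_q\times\{0\}$.
Then attach a circle of length $1$ at the point $(0,1)$ of the prism.
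The result is compact and locally $\CAT(0)$, by the gluing theorem \cite[II.11.1]{bh}.
Its fundamental group is $\G=\Z^2*\Z$.
In the universal cover $X$, the lifts of the circle are rank one axes.
Let $o$ be a lift of $(0,1)$.

For $v\in\Z^2\setminus\{0\}$, write $\norm v$ for the Euclidean norm and put $d_q(v)=d(o,vo)$.
The points of $\G o$ are cut points.
Hence $|\g|$ is the sum of the lengths of the syllables in the normal form of $\g$.
A syllable $v\in\Z^2$ has length $d_q(v)$, and a syllable in $\Z$ has integer length.
Also, $\ell(\g)=|\g|$ if $\g$ is cyclically reduced and does not lie in $\Z^2$.

\begin{lemma}\label{support formula}
If $\mathcal B$ is small, then for all $v\ne0$,
\[d_q(v)=\max_\theta\big(\ip{v}{u_\theta}-2q(\theta)\big)\ge\norm v.\]
The maximum is attained at the unique solution $\theta_v$ of $\ip{v}{u_\theta^\perp}=2q'(\theta)$ within $\pi/4$ of the direction of $v$.
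\end{lemma}

\begin{proof}
Since $\norm v\ge1$ and $q$ is $C^2$-close to a negative constant, the maximum exceeds $\norm v$ and is attained within $\pi/4$ of the direction of $v$.
The function being maximized is strictly concave on that interval.
Now
\[d_q(v)=\min_{x,y\in B_q}\big(r(x)+\norm{v+y-x}+r(y)\big).\]
By \eqref{dual} and the inequality $\norm{v+y-x}\ge\ip{v+y-x}{u_\theta}$, this is at least $\ip v{u_\theta}-2q(\theta)$ for every $\theta$.
Equality holds for $\theta=\theta_v$ and $x=-y=x(\theta_v)$, because $v-2x(\theta_v)$ is a positive multiple of $u_{\theta_v}$.
\end{proof}

\subsection{Choosing the base}

\begin{lemma}\label{tuning}
Let $\mathcal U\subseteq\mathcal B$ be open and nonempty.
For every large integer $N$ there is $q\in\mathcal U$ such that $d_q(v)\in N^{-22}\Z$ whenever $0<\norm v\le N$.
\end{lemma}

\begin{proof}
Put $\varepsilon=N^{-7}$ and fix $q_0\in\mathcal U$.
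Consider $q=q_0+s\cos2\theta+t\sin2\theta$, with $(s,t)$ in a small disc independent of $N$.
We first choose $(s,t)$ so that the angles $\theta_v$, one for each pair $\pm v$ with $0<\norm v\le N$, are $\varepsilon$-separated modulo $\pi$.

Suppose separation fails for $v\ne\pm v'$.
After changing the sign of $v'$, we have $|\theta_v-\theta_{v'}|\le\varepsilon$.
The equations defining $\theta_v$ and $\theta_{v'}$ give $|\ip{v-v'}{u_{\theta_v}^\perp}|\le CN\varepsilon$.
Since $\norm{v-v'}\ge1$, the angle $\theta_v$ is within $CN\varepsilon$ of the direction $\theta_0$ of one of the vectors $\pm(v-v')$.
Hence
\[|\ip v{u_{\theta_0}^\perp}-2q'(\theta_0)|\le CN^2\varepsilon.\]
For given $v,v',\theta_0$, this confines $(s,t)$ to a strip of width $O(N^2\varepsilon)$.
There are $O(N^4)$ such strips.
They cover area $O(N^6\varepsilon)=O(1/N)$ in the disc, so a good choice of $(s,t)$ exists.

Now fix a smooth function $\chi_0$, supported in $(-1/2,1/2)$ and equal to $1$ near $0$.
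For each pair $\pm v$, add to $q$ the $\pi$-periodic extension of $s_v\chi_0((\theta-\theta_v)/\varepsilon)$, where $0\le s_v<N^{-22}$.
These functions have disjoint supports, so their sum has $C^3$ norm $O(N^{-22}\varepsilon^{-3})=O(1/N)$.
Thus we stay in $\mathcal U$.
By Lemma~\ref{support formula}, each $\theta_v$ is unchanged, and $d_q(v)$ decreases by exactly $2s_v$.
Choose $s_v$ to put it in $N^{-22}\Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main example}]
Each $d_q(v)$ is continuous in $q$.
By Lemma~\ref{tuning} and Baire's theorem, there is $q\in\mathcal B$ such that, for infinitely many integers $N$, every $d_q(v)$ with $0<\norm v\le N$ is within $e^{-N^2}$ of $N^{-22}\Z$.
Fix this $q$ and a large such $N$.
Put $T=e^{\delta N/3}$.

Call $\g$ \emph{exceptional} if $|\g|\le T+1$ and $\g$ has a syllable $v\in\Z^2$ with $\norm v>N$.
Then $\g=\g_1v\g_2$ with $|\g_1|+|\g_2|\le T+1-\norm v$.
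By Lemma~\ref{shadow}, the number of exceptional elements is at most
\[CTe^{\delta T}\sum_{\norm v>N}e^{-\delta\norm v}\le CNT^{-2}e^{\delta T}.\]
Any other $\g$ with $|\g|\le T+1$ has at most $T+1$ syllables.
So $|\g|$ is within $(T+1)e^{-N^2}<\frac14N^{-22}$ of $N^{-22}\Z$.

Choose an interval $[T_1,T_2]\subseteq[T,T+1]$ of length $\frac12N^{-22}$, at distance $\frac14N^{-22}$ from $N^{-22}\Z$.
Only exceptional elements have $|\g|\in[T_1,T_2]$.
Only classes of exceptional elements, and $O(T^2)$ classes of elements of $\Z^2$, have $\ell\in[T_1,T_2]$.
So between $T_1$ and $T_2$, both $\#\{\g:|\g|\le t\}$ and $P_t$ increase by $O(NT^{-2}e^{\delta T})$.
The main terms in Theorems~\ref{main orbit} and~\ref{main closed} increase by at least
\[\frac{N^{-22}e^{\delta T}}{C}\qquad\text{and}\qquad\frac{N^{-22}e^{\delta T}}{CT},\]
respectively, and these are far larger.
Hence each relative error is at least $N^{-22}/C$ at $T_1$ or at $T_2$.
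Since $N=3\delta^{-1}\log T$, the theorem follows.
\end{proof}

\end{document}
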